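# The Exact Computational Power of Deep and Useful Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moser and Stephan proved that order-deep sets and weakly useful sets are high or DNR. We determine all theorems of this form. Let $\mathcal S$ be a $\Sigma^0_3$ class of functions, or any countable union of closed classes. Our main results are that every non-high weakly useful set computes a member of $\mathcal S$ iff every Martin-Löf random set does, that every non-high order-deep set computes a member of $\mathcal S$ iff every recursively bounded DNR function does, and that every non-high Bennett deep set computes a member of $\mathcal S$ iff $\mathcal S$ has a recursive member. We also characterise the order-deep degrees, and show that the Bennett deep, order-deep, weakly useful and strongly useful sets give four different classes of Turing degrees.

**Keywords:** Bennett logical depth, weakly useful sets, Kolmogorov complexity, DNR degrees, Martin-Löf randomness.

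## 1 Introduction

Logical depth is Bennett's [3] way of telling organised information from noise. A sequence is deep if the short descriptions of its prefixes take very long to unpack, so that any compressor with a recursive time bound misses the optimal compression by a growing margin. The size of this margin is the *magnitude* of the depth. Recursive sequences and random sequences are shallow, while the halting problem is deep.

Bennett held that deep information is useful information. Juedes, Lathrop and Lutz [12] called a set *weakly useful* if it computes a non-negligible part of the recursive sets within one time bound, and *strongly useful* if it computes all of them in this way. They proved that weakly useful sets are deep and occur in every high degree.

Moser and Stephan [20] studied the converse question: how much computational power does depth carry? They showed that linear magnitude implies highness. If the magnitude is any recursive order, the set is high or computes a diagonally non-recursive (DNR) function, and hence the same holds for weakly useful sets. They also found weakly useful sets in all PA-complete degrees. Later work supplied further examples. There are Bennett deep sets which are superlow and r.e. [7] or 1-generic [18], and all members of deep $\Pi^0_1$ classes are order-deep [5]. Outside the high degrees, these results place the power of order-depth and of usefulness somewhere between DNR and PA.

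In this paper we locate it exactly. By a *problem* we mean a class of functions which is $\Sigma^0_3$ or a countable union of closed classes, and a set *solves* a problem if it computes a member. Examples are the DNR functions, the completions of PA, the Martin-Löf random sets, every $\Pi^0_1$ class and every singleton. For each notion we find all problems $\mathcal S$ for which "every such set is high or solves $\mathcal S$" is true.

- **Bennett depth has no power.** The statement is true only if $\mathcal S$ has a recursive member (Theorem 4.1).

- **Order-depth has exactly the power of bounded DNR functions.** The statement is true iff every recursively bounded DNR function solves $\mathcal S$ (Theorem 5.4).

- **Weak usefulness has exactly the power of randomness.** The statement is true iff every Martin-Löf random set solves $\mathcal S$ (Theorem 6.5). In particular, "high or DNR" improves to "high or computes a Martin-Löf random set".

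- **The order-deep degrees have an exact description.** They are the degrees which compute a recursively bounded function that is eventually different from every function computed by a hyperimmune-free random set (Theorem 5.7).

- **Depth and usefulness differ on the Turing degrees.** One set can be deep of every sublinear magnitude and yet compute no weakly useful set. A weakly useful set need not compute a strongly useful set, nor a member of a deep $\Pi^0_1$ class. Depth was separated from weak usefulness by Lathrop and Lutz [17], and weak from strong usefulness by Fenner, Lutz, Mayordomo and Reardon [8], for individual sets. We obtain these separations for degrees (Section 6.3).

In summary, each of the three notions carries precisely the power of a classical notion which does not mention running time. All our witnesses are hyperimmune-free, and the three equivalences fail if $\Sigma^0_3$ is replaced by $\Pi^0_3$.

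The constructions for depth combine the forcing of Miller and Martin [19] and the bushy trees of Kumabe [16, 1, 13] with a thinning lemma. The construction for usefulness needs a new notion of forcing. It keeps the power of a set down to that of a random set while making infinitely many of its columns recursive.

## 2 Preliminaries

We follow the notation of [6, 20, 21]. Sets are identified with their characteristic sequences, strings are identified with numbers when convenient, and $\lambda$ is the uniform measure. An order is a non-decreasing unbounded function, and a time bound is a recursive order. We write $K$ for prefix-free complexity and $K_s$ for its approximation after $s$ steps. We put $K^t(x)=K_{t(|x|)}(x)$, which may be infinite, and
$$\mathrm{depth}^t(x)=K^t(x)-K(x).$$

The function $2^{-K^t}$ is recursive, takes dyadic values and has sum at most $1$. By the *coding theorem*, every lower semicomputable $q\ge0$ with $\sum_x q(x)<\infty$ satisfies $K(x)\le-\log q(x)+O(1)$. If $q$ is recursive and rational-valued, then the same bound holds for $K^t$ with a suitable time bound $t$, since one can wait for the descriptions to appear.

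**Definition 2.1** ([3, 20]). A set $A$ is *$g$-deep* if for every time bound $t$ and almost all $n$, $\mathrm{depth}^t(A{\upharpoonright}n)\ge g(n)$. It is *$O(1)$-deep*, or Bennett deep, if it is $c$-deep for every constant $c$. It is *order-deep* if it is $g$-deep for some recursive order $g$.

We call $A$ *almost linearly deep* if for every $t$ there is a $\delta>0$ such that $\mathrm{depth}^t(A{\upharpoonright}n)\ge\delta n$ for almost all $n$. Such a set is $g$-deep for every $g=o(n)$.

**Definition 2.2** ([12, 8]). Let $\mathrm{DTIME}^A(s)$ be the class of sets decidable in time $s$ with oracle $A$. The set $A$ is *strongly useful* if, for some time bound $s$, this class contains all recursive sets. It is *weakly useful* if, for some time bound $s$, no recursive martingale succeeds on all recursive members of this class.

Every weakly useful set is order-deep [12, 2]. Jockusch [10] showed that $A$ uniformly computes a list of sets which includes all recursive sets iff $A$ is high or PA-complete. So the degrees of strongly useful sets are the high and the PA-complete degrees.

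A set is high iff it computes a function dominating all recursive functions. Thus, if $A$ is not high and $f\le_TA$, then some time bound $t$ satisfies $t(k)\ge f(k)$ for infinitely many $k$. A set is hyperimmune-free if every function it computes is majorised by a recursive function. Such a set is not high, and every function it computes is truth-table reducible to it, that is, computed by a functional which is total on all oracles.

Let $h$ be recursive and strictly increasing with $h(n)>n$. A set $R$ is *$h$-complex* if $K(R{\upharpoonright}h(n))\ge n$ for almost all $n$, and *complex* if this holds for some such $h$. An oracle computes a complex set iff it computes a recursively bounded DNR function [14]. We abbreviate Martin-Löf random to MLR. A null $\Pi^0_1$ class has no MLR member. A $\Pi^0_1$ class of positive measure contains a tail of every MLR set (Kučera [15]).

**Definition 2.3.** A *problem* is a class $\mathcal S\subseteq\mathbb N^{\mathbb N}$ which is $\Sigma^0_3$ or a countable union of arbitrary closed classes. An oracle *solves* $\mathcal S$ if it computes a member of $\mathcal S$.

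For a recursive predicate $\theta$, the class $\{f:\exists i\,\forall j\,\exists k\ \theta(f,i,j,k)\}$ is solved by the same oracles as
$$\bigcup_i\{f\oplus w:\forall j\ \theta(f,i,j,w(j))\}.$$
So in proofs we may assume that a problem is a countable union of closed classes.

## 3 Forcing and Thinning

This section contains two tools used in the constructions.

### 3.1 Adequate oracles

Let $\mathbb P$ be a nonempty family of nonempty $\Pi^0_1$ subclasses of $\{0,1\}^\omega$, called *conditions*.

- A property of sets is *dense* if every condition contains a condition all of whose members have the property.
- $\mathbb P$ *decides totality* if, for every functional $\Phi$, every condition contains a condition $Q$ such that $\Phi^Z$ is total for all $Z\in Q$ or for no $Z\in Q$.
- An oracle $R$ is *adequate* if every condition $Q$ has a member $Z\le_TR$ such that each neighbourhood of $Z$ contains a condition $Q'\subseteq Q$.

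**Lemma 3.1.** *Suppose that $\mathbb P$ decides totality. Fix countably many dense properties, and countably many problems each of which some adequate oracle fails to solve. Then some hyperimmune-free set has all of the properties and solves none of the problems.*

**Proof.** If $\Phi$ is total on a $\Pi^0_1$ class, then by compactness one recursive function majorises all its outputs on that class. Hence "$\Phi^X$ is partial or recursively majorised" is dense.

Let $F$ be one of the closed classes making up one of the problems, and let $R$ be an adequate oracle which computes no member of $F$. We claim that "$\Phi^X$ is partial or not in $F$" is dense. It suffices to consider a condition $Q$ on which $\Phi$ is total. Take $Z\in Q$ as in the definition of adequacy. Then $\Phi^Z\le_TR$, so $\Phi^Z\notin F$. As $F$ is closed and $\Phi$ is continuous on $Q$, we have $\Phi^X\notin F$ for all $X\in Q$ in some neighbourhood of $Z$. This neighbourhood contains a condition $Q'\subseteq Q$, which proves the claim.

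Now choose a descending sequence of conditions which secures all these countably many dense properties. Its intersection is nonempty by compactness, and any member is as required. ∎

### 3.2 Thinning a tree creates depth

A *scale* is a recursive sequence $0=L_0<L_1<\cdots$. A *node of level $j$* is a string of length $L_j$, and its *children* are its extensions of level $j+1$. For a recursive function $v$, a *$v$-tree above* a node $\sigma$ is a recursive tree $T$ of nodes, with root $\sigma$, in which every node of level $j$ has exactly $2^{v(j)}$ children. We write $[T]$ for its class of paths.

The following lemma raises a time-bounded semimeasure on a set where it is small, as Bienvenu and Porter [5] do for deep $\Pi^0_1$ classes.

**Lemma 3.2.** *Let $T$ be a $v$-tree above a node $\sigma$ of level $j_0$. Let $w$ be recursive with $w(j)\le v(j)$ for $j\ge j_0$, and let $t$ be a time bound. There are a $w$-tree $T'\subseteq T$ above $\sigma$ and a constant $c$ such that*
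$$\mathrm{depth}^t(X{\upharpoonright}n)\ge v(j)-w(j)-c$$
*whenever $X\in[T']$, $j\ge j_0$ and $L_{j+1}\le n<L_{j+2}$.*

**Proof.** Let $p=2^{-K^t}$. The *weight* of a node $\rho$ of level $j+1$ is the sum of $p(x)$ over all $x\succeq\rho$ with $|x|<L_{j+2}$. Starting from $\sigma$, keep for each kept node of level $j$ its $2^{w(j)}$ lightest children in $T$. This defines $T'$. The kept children of a node carry at most a fraction $2^{w(j)-v(j)}$ of the total weight of its children.

Put $q(x)=2^{v(j)-w(j)}p(x)$ if $j\ge j_0$, $L_{j+1}\le|x|<L_{j+2}$ and $x{\upharpoonright}L_{j+1}\in T'$. Put $q(x)=0$ otherwise. Then $q$ is recursive and $\sum_x q(x)\le\sum_x p(x)\le1$. The coding theorem gives the result. ∎

## 4 $O(1)$-Depth

The following result shows that Bennett's original notion guarantees no nontrivial problem-solving power.

**Theorem 4.1.** *Given countably many problems without recursive members, there is a hyperimmune-free $O(1)$-deep set which solves none of them. Hence every $O(1)$-deep set is high or solves a problem $\mathcal S$ iff $\mathcal S$ has a recursive member.*

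**Proof.** The conditions are the classes $[T]$ for recursive perfect binary trees $T$ without dead ends. They decide totality by the argument of Miller and Martin [19]. If for some $n$ a string of $T$ has no extension in $T$ on which $\Phi(n)$ converges, restrict $T$ to that string. Otherwise build a recursive perfect subtree in which $\Phi(n)$ converges at every $n$-th splitting. The leftmost path of $T$ shows that the empty oracle is adequate.

Given $T$ and a time bound $t$, choose a scale such that every string of $T$ of length $L_j$ has at least $2^{j+1}$ extensions in $T$ of length $L_{j+1}$. Keeping the leftmost $2^{j+1}$ of them gives a $v$-tree with $v(j)=j+1$. Lemma 3.2 with $w(j)=1$ yields a recursive perfect subtree, all of whose paths $X$ satisfy $\mathrm{depth}^t(X{\upharpoonright}n)\to\infty$. So this property is dense for each $t$, and Lemma 3.1 applies. ∎

## 5 Order-Depth

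We first determine the problems solved by all non-high order-deep sets. We then consider magnitudes close to linear, and finally describe the order-deep degrees themselves.

### 5.1 Order-depth implies highness or complexity

The lower bound is a small sharpening of the theorem of Moser and Stephan, obtained by their method.

**Theorem 5.1.** *Let $g$ be a recursive order. If $A$ is $g$-deep and not high, then $K(A{\upharpoonright}n)\ge g(n)$ for almost all $n$. In particular, $A$ is complex.*

**Proof.** Suppose not. Let $f(k)$ be the least $s$ such that $K_s(A{\upharpoonright}n)<g(n)$ for some $n$ with $k\le n\le s$. Then $f\le_TA$, so some time bound $t$ has $t(k)\ge f(k)$ for infinitely many $k$. For such a $k$ and the corresponding $n$ we have $t(n)\ge f(k)$, so $K^t(A{\upharpoonright}n)<g(n)$. Hence $A$ is not $g$-deep. ∎

### 5.2 Order-depth implies nothing more

We force with bushy trees and r.e. sets of forbidden nodes, as in [13]. The tree must be much wider than the forbidden set, in a sense that we leave as a parameter.

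Fix a scale and put $\ell(j)=L_{j+1}-L_j$. A *gap* is a relation $\ll$ between recursive functions such that:

1. $0\ll\ell$;
2. if $u\ll v$, then $u(j)<v(j)$ for almost all $j$;
3. if $u\ll v$, then $u\ll w\ll v$ for some $w$.

A *bushy condition* is given by a tuple $(\sigma,T,B,u,v)$ with the following properties.

- $u\ll v$, and $u(j)<v(j)$ from the level of $\sigma$ on.
- $T$ is a $v$-tree above $\sigma$.
- $B\subseteq T\setminus\{\sigma\}$ is r.e., and every node of level $j$ has fewer than $2^{u(j)}$ children in $B$.

A node of $T$ is *dead* if it or one of its prefixes lies in $B$, and *alive* otherwise. The condition itself is the $\Pi^0_1$ class of paths through $T$ which have no prefix in $B$. It is nonempty because every alive node has an alive child. The full tree with $B=\emptyset$, $u=0$ and $v=\ell$ gives a condition.

Restricting $T$ and $B$ to the proper extensions of an alive node, with that node as the new root, gives a smaller condition. We call this *raising the root*. It follows that $R$ is adequate as soon as every condition has an $R$-recursive member.

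**Lemma 5.2.** *For every gap, the bushy conditions decide totality. Moreover, for every time bound $t$, the following property of $X$ is dense: there are $w\ll v$ and $c$ such that $\mathrm{depth}^t(X{\upharpoonright}n)\ge v(j)-w(j)-c$ for almost all $j$ and all $n$ with $L_{j+1}\le n<L_{j+2}$.*

**Proof.** Given $(\sigma,T,B,u,v)$, choose $w$ with $u\ll w\ll v$. Raise the root so that $u(j)<w(j)<v(j)$ from its level on. For the second statement, take $T'$ from Lemma 3.2 and pass to $(\sigma,T',B\cap T',u,w)$.

For the first statement, fix $\Phi$. Let $C_n$ be the least subset of $T$ which contains

- all dead nodes,
- all nodes $\tau$ with $\Phi^\tau(n){\downarrow}$, and
- every node of any level $j$ that has at least $2^{w(j)}$ children in $C_n$.

The sets $C_n$ are uniformly r.e. There are two cases.

First suppose that some $\tau\in T$ is not in some $C_n$. Then $\tau$ is alive. Let $T'$ be the part of $T$ above $\tau$. For each $\rho\in T'$ of level $j$, put into $B'$ the children of $\rho$ that are enumerated into $C_n$, up to a maximum of $2^{w(j)}-1$. If $\rho\notin C_n$, then all its children in $C_n$ enter $B'$. By induction, no member of the condition $(\tau,T',B',w,v)$ passes through a node of $C_n$ above $\tau$. So this condition is contained in the given one, and $\Phi(n)$ diverges on it.

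Now suppose that $C_n=T$ for all $n$. For each $\tau\in T$ and each $n$, we can effectively find a finite subtree of $T$ with root $\tau$ such that every inner node of level $j$ has exactly $2^{w(j)}$ children, and every leaf is dead or makes $\Phi(n)$ converge. Both properties of leaves pass to extensions, so the subtree can be lengthened to end at any sufficiently high level. Start from $\sigma$, and at step $n$ attach such subtrees to all current leaves, ending at a common higher level. The union is a $w$-tree $T'$, and $\Phi$ is total on $(\sigma,T',B\cap T',u,w)$. ∎

**Theorem 5.3.** *For every $h$ as in Section 2 there is a recursive order $g$ with the following property. Given countably many problems, none of which is solved by all $h$-complex sets, there is a hyperimmune-free $g$-deep set which solves none of them.*

**Proof.** Define by recursion
$$H_j(m)=h(m+2L_j+j),\qquad L_{j+1}=L_j+H_j^{\,j+1}(0),$$
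where the exponent denotes iteration. Each $H_j$ is increasing and satisfies $H_j(m)>m+j$. Let $u\ll v$ mean that, for some recursive order $r$,
$$H_j^{\,r(j)}(u(j))\le v(j)\quad\text{for almost all }j.$$
This is a gap: for the third requirement take $w(j)=H_j^{\lfloor r(j)/2\rfloor}(u(j))$. Also, $w\ll v$ implies $v(j)-w(j)\ge2j$ for almost all $j$.

Put $g(n)=j$ for $L_{j+1}\le n<L_{j+2}$, and $g(n)=0$ for $n<L_1$. By Lemma 5.2, for every $t$ it is dense that $\mathrm{depth}^t(X{\upharpoonright}n)\ge g(n)$ for almost all $n$. By Lemma 3.1, it remains to show that every $h$-complex set $R$ is adequate.

Fix $(\sigma,T,B,u,v)$. Number the children in $T$ of each node of level $j$ lexicographically by the strings of length $v(j)$. Put $n_j=u(j)+2L_j+j$. For large $j$ we have $h(n_j)=H_j(u(j))\le v(j)$, so we can pad $R{\upharpoonright}h(n_j)$ with zeros to a string $y_j$ of length $v(j)$.

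Suppose that child number $y_j$ of some node $\tau$ of level $j$ lies in $B$. Then $R{\upharpoonright}h(n_j)$ can be computed from $\tau$ and the position of this child in the enumeration of the children of $\tau$ in $B$. Hence
$$K(R{\upharpoonright}h(n_j))\le2L_j+u(j)+O(1)=n_j-j+O(1).$$
This is impossible for large $j$. So start at an alive node of sufficiently high level, and at each level $j$ pass to child number $y_j$. The result is an $R$-recursive member of the condition. ∎

**Theorem 5.4.** *For every problem $\mathcal S$ the following statements are equivalent:*

1. *Every order-deep set is high or solves $\mathcal S$.*
2. *Every complex set solves $\mathcal S$.*
3. *Every recursively bounded DNR function solves $\mathcal S$.*

**Proof.** Theorem 5.1 gives (2)⇒(1), and Theorem 5.3 gives the contrapositive of (1)⇒(2). Statements (2) and (3) are equivalent by [14]. ∎

As a corollary, no single magnitude accounts for all order-deep degrees.

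**Corollary 5.5.** *For every recursive order $g$ there is an order-deep set which computes no $g$-deep set.*

**Proof.** Choose $h$ with $g(h(n))\ge n$, and put $b(e)=2^{h(e)+1}$. If $A$ is $g$-deep and not high, then $A$ is $h$-complex by Theorem 5.1. Since $K(\Phi_e(e))=O(\log e)$ whenever $\Phi_e(e)$ is defined, a finite variant of $e\mapsto A{\upharpoonright}h(e)$ is a $b$-bounded DNR function.

Ambos-Spies, Kjos-Hanssen, Lempp and Slaman [1] showed that, for every recursive $b$, some recursively bounded DNR function computes no $b$-bounded DNR function. By Theorem 5.4, some non-high order-deep set computes none either. This set computes no $g$-deep set. ∎

### 5.3 Sublinear depth does not imply randomness

The effective Hausdorff dimension of $R$ is $\liminf_n K(R{\upharpoonright}n)/n$. A different choice of gap bounds the power of all sublinear magnitudes at once.

**Theorem 5.6.** *Given countably many problems, none of which is solved by all sets of effective Hausdorff dimension $1$, there is a hyperimmune-free almost linearly deep set which solves none of them. In particular, there is such a set which computes no MLR set.*

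**Proof.** Take $L_j=2^j-1$. Let $u\ll v$ mean that, for some $\delta>0$, we have $v(j)-u(j)\ge\delta2^j$ for almost all $j$. This is a gap, with $w=\lfloor(u+v)/2\rfloor$. Since $L_{j+2}<2^{j+2}$, Lemma 5.2 supplies the dense properties needed for almost linear depth. We show that every $R$ of dimension $1$ is adequate.

Fix $(\sigma,T,B,u,v)$ and a rational $\delta$ witnessing $u\ll v$. Raise the root to a level $j_0$ such that $v(j)-u(j)\ge\delta2^j$ for all $j\ge j_0$, and
$$\sum_{j\ge j_0}2^{-\delta2^{j-1}}\le\tfrac12.$$
Cut a sequence into blocks of lengths $2^{j_0},2^{j_0+1},\ldots$. It *steers* a path from the root, in that the first $v(j)$ bits of the block of length $2^j$ select the child at level $j$. Note that $v(j)\le2^j$.

Let $W$ be the r.e. set of strings, made of complete blocks, which steer to a node of $B$. If the last block of $x$ has length $2^j$, then $|x|<2^{j+1}$, and $W$ contains at most $2^{|x|-\delta2^j}$ strings of length $|x|$. With $\gamma=\delta/4$ we get
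$$\sum_{x\in W}2^{-(1-\gamma)|x|}\le\sum_{j\ge j_0}2^{\gamma2^{j+1}-\delta2^j}\le\tfrac12.$$
The corresponding sum over all concatenations $y$ of one or more members of $W$ is therefore at most $1$. By the coding theorem, these satisfy $K(y)\le(1-\gamma)|y|+O(1)$.

If every tail of $R$ had a prefix in $W$, then infinitely many prefixes of $R$ would be such concatenations, and $R$ would have dimension at most $1-\gamma$. So some tail of $R$ steers a member of the condition, and Lemma 3.1 applies.

The last statement follows from the theorem of Greenberg and Miller [9] that some set of dimension $1$ computes no MLR set. ∎

### 5.4 The order-deep degrees

Two functions are *eventually different* if they agree on only finitely many arguments. A set is high or DNR iff it computes a function which is eventually different from every recursive function [14]. The following result shows that order-depth is the analogous notion for guessing with a random oracle.

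**Theorem 5.7.** *For every set $A$ the following statements are equivalent:*

1. *The degree of $A$ contains an order-deep set.*
2. *$A$ computes a recursively bounded function which is eventually different from every function truth-table reducible to an MLR set.*
3. *$A$ computes a recursively bounded function which is eventually different from every function computed by a hyperimmune-free MLR set.*

**Proof.** We prove (1)⇒(2). Let $X\equiv_TA$ be $g$-deep. Choose a strictly increasing recursive $h$ with $g(h(n))\ge3n$, and put $f(n)=X{\upharpoonright}h(n)$. Let $\Gamma$ be total on all oracles. For $|x|=h(n)$, let $p_n(x)=\lambda\{Z:\Gamma^Z(n)=x\}$. By the coding theorem for recursive $q$, some time bound $t$ satisfies $K^t(x)\le n-\log p_n(x)+O(1)$. So for almost all $n$,
$$K(f(n))\le-\log p_n(f(n))-2n+O(1).$$
Let $G_n$ be the class of all $Z$ such that $x=\Gamma^Z(n)$ has length $h(n)$ and satisfies $2^{-K(x)}>2^np_n(x)$. These classes are uniformly $\Sigma^0_1$, and $\lambda(G_n)\le2^{-n}$. So an MLR set $R$ lies in only finitely many of them. For large $n$, the equation $\Gamma^R(n)=f(n)$ would imply $R\in G_n$. Hence it holds only finitely often.

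The implication (2)⇒(3) is immediate.

We prove (3)⇒(1). Let $f$ be as in (3), and split $\mathbb N$ into consecutive intervals $I_j$ with $|I_j|=2^{3j}$. As $f$ is recursively bounded, we can choose a scale and a set $X\equiv_TA$ whose bits from $L_j$ to $L_{j+1}-1$ store $A(j)$ and the values $f(m)$ for $m\in I_j$, in recursively specified fields. Let $D_j$ be the set of strings $x$ with $L_{j+1}\le|x|<L_{j+2}$.

Suppose that $X$ is not order-deep. Then there is a time bound $t$ such that, for infinitely many $j$, some prefix $x_j\in D_j$ of $X$ has $\mathrm{depth}^t(x_j)<j$. Put $p=2^{-K^t}$.

Define a total functional $\Gamma$ as follows. On input $m\in I_j$ it uses a finite block of oracle bits, reserved for $m$, to draw each $x\in D_j$ with probability $p(x)$. It outputs the value stored by $x$ in the field of $m$, or $0$ if nothing is drawn. For $x\in D_j$, let $E(x)$ be the clopen class of oracles which draw $x$ for some $m\in I_j$. Every $Z\in E(x_j)$ satisfies $\Gamma^Z(m)=f(m)$ for some $m\in I_j$.

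Take as conditions the nonempty $\Pi^0_1$ classes of MLR sets. They decide totality, since divergence on a given input is a $\Pi^0_1$ property. Each condition $Q$ has positive measure, say $\lambda(Q)\ge e^{-c}$. The sets
$$N_j=\{x\in D_j:Q\cap E(x)=\emptyset\}$$
are uniformly r.e. by compactness. Put $\beta_j=\sum_{x\in N_j}p(x)$. No member of $Q$ draws a string of $N_j$, and the draws are independent, so
$$e^{-c}\le(1-\beta_j)^{|I_j|}\le e^{-\beta_j|I_j|}.$$
Thus $\beta_j\le c2^{-3j}$. The coding theorem, applied to the function equal to $2^{2j}p(x)$ on $N_j$ and to $0$ elsewhere, gives $\mathrm{depth}^t(x)\ge2j-O(1)$ for $x\in N_j$. So for all large $j$ for which $x_j$ is defined, $x_j\notin N_j$ and $Q\cap E(x_j)$ is a condition.

Hence "$\Gamma^Z(m)=f(m)$ for some $m\ge k$" is dense for each $k$. Lemma 3.1 yields a hyperimmune-free MLR set $R$ such that $\Gamma^R$ agrees with $f$ infinitely often. This contradicts the choice of $f$. ∎

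## 6 Weak Usefulness

We now show that weak usefulness has strictly more power than order-depth, and determine how much more.

### 6.1 Usefulness implies highness or randomness

The following proof adapts the argument of Nies, Stephan and Terwijn [22] that non-high Schnorr random sets are MLR.

**Theorem 6.1.** *Every weakly useful set is high or computes an MLR set.*

**Proof.** Suppose that $A$ is not high and computes no MLR set, and let $s$ be a time bound. Clocking all oracle machines gives a uniformly $A$-recursive list $Y_0,Y_1,\ldots$ of sets which includes $\mathrm{DTIME}^A(s)$. No $Y_e$ is MLR. So $A$ computes the function $f$, where $f(k)$ is the least $r$ such that each of $Y_0,\ldots,Y_k$ has a prefix $x$ with $|x|\le r$ and $K_r(x)\le|x|-2k$. Choose a time bound $t$ with $t(k)\ge f(k)$ for infinitely many $k$.

Let $V_k$ be the clopen class generated by the strings $x$ with $|x|\le t(k)$ and $K_{t(k)}(x)\le|x|-2k$. Then $\lambda(V_k)\le4^{-k}$, so
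$$d(\sigma)=\sum_k2^k\lambda(V_k\mid\sigma)$$
is a recursive martingale. Each $Y_e$ lies in infinitely many $V_k$, so $d$ succeeds on it. As $s$ was arbitrary, $A$ is not weakly useful. ∎

### 6.2 Usefulness implies nothing more

Using a recursive bijective pairing function, we view a set $Z$ as a sequence of columns $Z_0,Z_1,\ldots$. We want a set in which, for each recursive martingale, some column is recursive and defeats that martingale.

Forcing with $\Pi^0_1$ classes of positive measure cannot do this, since such a class may contain only random sets. We therefore let the $\Pi^0_1$ class constrain only finitely many columns. On the other columns we control computations by making finitely many changes in each.

A total recursive map $\Gamma:\{0,1\}^\omega\to\{0,1\}^\omega$ is *triangular* if, for each $i$, the column $\Gamma(Z)_i$ depends only on $Z_0,\ldots,Z_i$. It is *tame from $a$* if it is triangular and there is a recursive function $f$, its *modulus*, such that for all $i\ge a$ and all $k$,
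$$\lambda\{Z:\Gamma(Z)_i(m)\ne Z_i(m)\text{ for some }m\ge f(i,k)\}\le2^{-k}.\tag{$*$}$$

**Lemma 6.2.** *If $\Gamma$ is tame from $a$ and $\Delta$ is tame from $0$, then $\Gamma\circ\Delta$ is tame from $a$.*

**Proof.** The composition is triangular. Given $i\ge a$ and $k$, compute an $M$ such that, outside a class of measure at most $2^{-k-1}$, the sets $\Delta(Z)$ and $Z$ agree in columns $0,\ldots,i$ at all positions $m\ge M$.

Put $k'=k+1+(i+1)M$, and let $E$ be the class in $(*)$ for $\Gamma$, $i$ and $k'$. It depends only on columns $0,\ldots,i$. The class of sets which can be moved into $E$ by changing the first $M$ bits of these columns has measure at most $2^{(i+1)M}\lambda(E)\le2^{-k-1}$.

Outside the two exceptional classes we have $\Delta(Z)\notin E$. Hence $\Gamma(\Delta(Z))_i(m)=Z_i(m)$ for all $m\ge\max(M,f(i,k'))$. ∎

The next lemma is the main step. The open classes in it may have very small measure, as only their projections are assumed to be large.

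**Lemma 6.3.** *Let $a\ge1$, and let $U_0,U_1,\ldots$ be uniformly $\Sigma^0_1$ classes. Suppose that, for all $n$ and all $b\ge a$, the projection of $U_n$ onto the first $b$ columns has measure $1$. Then for every rational $\varepsilon\in(0,1)$ there is a map $\Delta$, tame from $0$, such that:*

1. *$\Delta(Z)\in\bigcap_nU_n$ for all $Z$;*
2. *with probability at least $1-\varepsilon$, the sets $\Delta(Z)$ and $Z$ have the same first $a$ columns.*

**Proof.** Let $[b,m]$ denote the rectangle formed by the first $m$ positions of the first $b$ columns. A *pattern* is an assignment of bits to a rectangle. We define $\Delta(Z)$ on growing rectangles $[b_n,m_n]$, which do not depend on $Z$, starting with $b_0=a$ and $m_0=0$.

At stage $n$, write $b=b_n$ and $\delta=\varepsilon2^{-n-1}/b$. By the hypothesis we can effectively find $b_{n+1}>b$, $m_{n+1}>m_n$ and a set $V$ of patterns on $[b,m_{n+1}]$ such that:

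- each pattern in $V$ has a specified extension to $[b_{n+1},m_{n+1}]$ whose cylinder is contained in $U_n$;
- the complement of $V$ has density at most $2^{-bm_n}\delta^b/2$.

Indeed, it suffices to enumerate cylinders of $U_n$ until their projections cover enough measure.

A *segment* is an assignment of bits to the positions $m_n\le m<m_{n+1}$ of one column. Let $V'$ be the set of tuples $(y_0,\ldots,y_{b-1})$ of segments which extend every pattern on $[b,m_n]$ to a member of $V$. There are $2^{bm_n}$ such patterns, so the complement of $V'$ has density at most $\delta^b/2$.

Call a tuple $(y_0,\ldots,y_{i-1})$ with $i\le b$ *good* if at most a fraction $\delta^{b-i}/2$ of its completions lie outside $V'$. The empty tuple is good, and a good tuple of length $b$ lies in $V'$. By Markov's inequality, a good tuple of length $i<b$ stays good for all but a fraction $\delta$ of the choices of $y_i$.

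For $i=0,\ldots,b-1$ in turn, let $y_i$ be the segment of $Z_i$ if this keeps the tuple good. Otherwise let $y_i$ be the least segment which does, and call this a *repair*. Write $y_i$ into column $i$ of $\Delta(Z)$. The resulting pattern on $[b,m_{n+1}]$ lies in $V$. Fill in the new columns according to its specified extension. This ends the stage and ensures $\Delta(Z)\in U_n$.

The segment $y_i$ depends only on $Z_0,\ldots,Z_i$, and the bits written into the new columns depend only on $Z_0,\ldots,Z_{b-1}$. So $\Delta$ is triangular.

The segment of $Z_i$ is independent of $y_0,\ldots,y_{i-1}$. So the probability of a repair at stage $n$ is at most $b\delta=\varepsilon2^{-n-1}$. If no repair occurs from stage $n$ on, then $\Delta(Z)_i(m)=Z_i(m)$ for all $i<b_n$ and $m\ge m_n$. This fails with probability at most $\varepsilon2^{-n}$. Hence $\Delta$ is tame from $0$, and the case $n=0$ gives (2). ∎

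**Theorem 6.4.** *Given countably many problems, none of which is solved by all MLR sets, there is a hyperimmune-free weakly useful set which solves none of them.*

**Proof.** A condition is given by a triple $(a,\Gamma,P)$, where $a\ge1$, the map $\Gamma$ is tame from $a$, and $P$ is a $\Pi^0_1$ class of positive measure which depends only on the first $a$ columns. The condition itself is the image $\Gamma(P)$, which is a nonempty $\Pi^0_1$ class. The identity map and the whole space give a condition. We check the hypotheses of Lemma 3.1.

*The conditions decide totality.* Given $(a,\Gamma,P)$ and $\Phi$, put
$$U_n=\{Z:Z\notin P\text{ or }\Phi^{\Gamma(Z)}(n){\downarrow}\}.$$
Suppose that for some $n$ and $b\ge a$ the projection of $U_n$ onto the first $b$ columns has measure less than $1$. Let $P'$ be the class of sets whose first $b$ columns lie outside this projection. It is a $\Pi^0_1$ class of positive measure and is disjoint from $U_n$. So $(b,\Gamma,P')$ is contained in the given condition, and $\Phi(n)$ diverges on it.

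Otherwise apply Lemma 6.3 with $\varepsilon<\lambda(P)$, and put $P'=\Delta^{-1}(P)$. This $\Pi^0_1$ class depends only on the first $a$ columns and has measure at least $\lambda(P)-\varepsilon$. By Lemma 6.2, $(a,\Gamma\circ\Delta,P')$ is a condition, and it is contained in $\Gamma(P)$. For $Z\in P'$ we have $\Delta(Z)\in P\cap\bigcap_nU_n$, so $\Phi$ is total on this condition.

*Every MLR set $R$ is adequate.* By Kučera's theorem, some tail $Z$ of $R$ lies in $P$. Then $\Gamma(Z)$ is an $R$-recursive member of the condition. Given a neighbourhood of $\Gamma(Z)$, choose a cylinder $C\ni Z$ which $\Gamma$ maps into it. Since $Z$ is MLR, $P\cap C$ has positive measure. So $(b,\Gamma,P\cap C)$ is a condition for large $b$, and it lies in the neighbourhood.

*For every recursive martingale $d$, it is dense that some column is a finite variant of a recursive set on which $d$ is bounded.* Given $(a,\Gamma,P)$, take a modulus $f(i,k)$ for $\Gamma$ which is strictly increasing in $k$. For $i\ge a$, define the clopen classes
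$$E_{i,k}=\{Z:\Gamma(Z)_i(m)\ne Z_i(m)\text{ for some }m\text{ with }f(i,2k)\le m<f(i,2k+2)\}.$$
Then $\lambda(E_{i,k})\le4^{-k}$. Put
$$M(\sigma)=d(\sigma)+\sum_{i\ge a}\sum_k2^{k-i}\,\lambda(E_{i,k}\mid\sigma\prec Z_a).$$
The term with indices $i,k$ is at most $2^{|\sigma|-i-k}$, so $M$ is a recursive martingale. Choosing at each length $n$ a bit which increases $M$ by at most $2^{-n}$, we obtain a recursive set $Y$ along which $M$ is bounded, say by the integer $c$. In particular, $d$ is bounded on $Y$.

Let $\Theta(Z)$ be $Z$ with column $a$ replaced by $Y$. As $E_{i,k}$ is clopen, for large $n$ we have
$$\lambda(\Theta^{-1}(E_{i,k}))=\lambda(E_{i,k}\mid Y{\upharpoonright}n\prec Z_a)\le c2^{i-k}.$$
So the $\Sigma^0_1$ class $D_{i,k}=\bigcup_{k'\ge k}\Theta^{-1}(E_{i,k'})$ has measure at most $c2^{i-k+1}$. For $Z\notin D_{i,k}$, the columns $\Gamma(\Theta(Z))_i$ and $\Theta(Z)_i$ agree from position $f(i,2k)$ on. Applying this to all $i>a$ shows that $\Gamma\circ\Theta$ is tame from $a+1$.

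The class $D_{a,k}$ depends only on the first $a$ columns. Choose $k$ with $\lambda(D_{a,k})<\lambda(P)$. Then $(a+1,\Gamma\circ\Theta,P\setminus D_{a,k})$ is a condition. It is contained in $\Gamma(P)$, because $P$ does not depend on column $a$. In each of its members, column $a$ is a finite variant of $Y$. This proves density.

Lemma 3.1 now gives a hyperimmune-free set $X$ which has this property for every $d$ and solves none of the problems. One time bound $s$ suffices to put all finite variants of columns of $X$ into $\mathrm{DTIME}^X(s)$, with short inputs handled by a table. No recursive martingale succeeds on all recursive members of this class, so $X$ is weakly useful. ∎

Theorems 6.1 and 6.4 together give the exact power of usefulness.

**Theorem 6.5.** *For every problem $\mathcal S$ the following statements are equivalent:*

1. *Every weakly useful set is high or solves $\mathcal S$.*
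2. *Every MLR set solves $\mathcal S$.*

### 6.3 Depth and usefulness do not coincide

A class is *negligible* if the oracles which compute a member have measure $0$. The completions of PA form a negligible $\Pi^0_1$ class [11], and every deep $\Pi^0_1$ class is negligible [4].

**Corollary 6.6.** *There is a hyperimmune-free weakly useful set which computes no member of any negligible $\Pi^0_1$ class. In particular, it computes no strongly useful set.*

**Proof.** There are countably many negligible $\Pi^0_1$ classes, and none of them is solved by all MLR sets. The set given by Theorem 6.4 is neither high nor PA-complete, so Jockusch's theorem gives the second statement. ∎

The next corollary determines the magnitudes for which depth implies usefulness up to Turing reducibility.

**Corollary 6.7.** *Let $g$ be a recursive order. Every $g$-deep set computes a weakly useful set iff $g$ is not $o(n)$.*

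**Proof.** If $g=o(n)$, then Theorem 5.6 gives a non-high $g$-deep set which computes no MLR set. By Theorem 6.1 it computes no weakly useful set.

Otherwise, for some rational $\varepsilon>0$, the recursive set $I=\{n:g(n)\ge\varepsilon n\}$ is infinite. We argue as in [20] that every $g$-deep set $A$ is high. Put $\alpha=\liminf_{n\in I}K(A{\upharpoonright}n)/n$, and choose a rational $\beta$ with $\alpha<\beta<\alpha+\varepsilon$. If $A$ were not high, then the search in the proof of Theorem 5.1 would give a time bound $t$ with $K^t(A{\upharpoonright}n)<\beta n$ for infinitely many $n\in I$. But $K(A{\upharpoonright}n)>(\beta-\varepsilon)n$ for almost all $n\in I$, which contradicts $g$-depth. So $A$ is high, and its degree contains a weakly useful set [12]. ∎

**Corollary 6.8.** *The classes of Turing degrees containing sets of the following kinds form a strictly increasing chain:*
$$\text{strongly useful}\ \subsetneq\ \text{weakly useful}\ \subsetneq\ \text{order-deep}\ \subsetneq\ O(1)\text{-deep}.$$

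**Proof.** The first two inclusions are strict by Corollaries 6.6 and 6.7. For the third, apply Theorem 4.1 to the class of DNR functions and use Theorem 5.1. ∎

Finally, the restriction to $\Sigma^0_3$ classes is optimal in the arithmetical hierarchy.

**Theorem 6.9.** *There is a $\Pi^0_3$ class for which the equivalences in Theorems 4.1, 5.4 and 6.5 all fail.*

**Proof.** Let $\mathcal W$ be Bennett's class of weakly deep sets, that is, of sets which are not truth-table reducible to any MLR set. Put $P_c=\{Z:\forall n\ K(Z{\upharpoonright}n)\ge n-c\}$. Then $Y\in\mathcal W$ iff, for all $e$ and $c$, either $\Phi_e$ is not total on all oracles, or every $Z\in P_c$ has an $n$ with $\Phi_e^Z(n){\downarrow}\ne Y(n)$. By compactness, the first alternative is $\Sigma^0_2$ and the second is $\Sigma^0_1$. So $\mathcal W$ is $\Pi^0_3$.

Bennett [3] showed that $\mathcal W$ contains every $O(1)$-deep set, and hence it contains every order-deep and every weakly useful set. On the other hand, a hyperimmune-free MLR set is complex and computes no member of $\mathcal W$. In particular, $\mathcal W$ has no recursive member. ∎

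## 7 Conclusion

Outside the high degrees, Bennett depth guarantees no problem-solving power, order-depth guarantees that of a recursively bounded DNR function, and weak usefulness guarantees that of a Martin-Löf random set. So depth of sublinear magnitude, however large, falls short of usefulness.

Two questions remain. For a single fixed magnitude $g=o(n)$, Theorems 5.1, 5.3 and 5.6 give lower and upper bounds on the power of $g$-depth, but we have not shown that they meet. We ask for the exact power of $\sqrt n$-depth and of almost linear depth. We also ask whether the weakly useful degrees and the $O(1)$-deep degrees have descriptions like the one in Theorem 5.7.
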